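# Global Magnetic Attitude Stabilization without Rate Gyros or Attitude Sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic attitude control points a satellite through coils whose torque is always orthogonal to the geomagnetic field. Stabilization from arbitrary tumbling is known to be possible when both attitude and angular velocity are measured, whereas the existing guarantees without rate gyros are local. In this paper, we solve the nonlocal problem for inertial pointing with unknown inertia and an arbitrarily small bound on the dipole moment. We first propose Gyro-Free Magnetic Feedback, a smooth third-order law that uses attitude measurements and is almost globally stabilizing. We then propose Magnetometer-Only Feedback, a switching law that measures only the field and brings the satellite to the target from every initial state. Its explicit version is randomized and succeeds with probability one, and a deterministic version also exists. The proofs combine a rigidity property of torque-free motions with timescale separation. The assumptions are verified for the rotating tilted dipole on every low circular orbit.

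## I. Introduction

Three coils and a magnetometer are among the simplest attitude hardware that a satellite can carry [1], [2]. The coils cannot apply a torque along the field, and the magnetometer cannot see a rotation about it. Both defects can be overcome only because the field changes along the orbit. We ask whether this variation suffices to bring a tumbling satellite to rest at a prescribed attitude. The relevant literature concerns (i) magnetic control and (ii) control and estimation with missing sensors.

Controllability under magnetic actuation is proved in [3]. Lovera and Astolfi [4], [5] give an almost global solution of the inertial pointing problem, based on attitude and rate measurements and a known inertia. For attitude measurements alone, [4] obtains a local solution. Celani [6] allows an uncertain inertia and proves local exponential stability with and without rate measurements. The simpler task of detumbling is addressed with rate information in [7]–[9]. The classical B-dot law [10] needs only a magnetometer, but it neglects the inertial variation of the field and leaves a residual spin [2], [11].

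For fully actuated bodies, passive filters can replace the gyros [12], also when two non-collinear vectors are measured in place of the attitude [13]. Attitude determination from a magnetometer alone commonly relies on extended Kalman filters [14]. An observer for the angular velocity from a single constant reference vector is studied in [15].

Our main contribution is a pair of output feedback laws that work from arbitrary tumbling with unknown inertia and bounded dipole. The first one uses attitude measurements and is almost globally stabilizing. It thus closes the gap between state and output feedback left by [4], [6]. The second one also dispenses with the attitude sensor and converges from every initial state. To our knowledge, no three-axis stabilization result from arbitrary initial rates was available for either set of sensors.

Section II states the problem. Section III presents the two laws and the main theorems, which are proved in Section IV. Section V verifies the assumptions for the geomagnetic dipole.

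*Notation.* $|\cdot|$ is the Euclidean or Frobenius norm, $e_1,e_2,e_3$ is the standard basis, and $(x)_+=\max\{x,0\}$. We write $u^\times v=u\times v$ and $\operatorname{vex}(u^\times)=u$. The dot product is extended bilinearly to $\mathbb C^3$. A time $T>0$ is fixed throughout, and a *window* is an interval of length $T$. The letters $C,c$ denote positive constants that do not depend on the inertia or on the initial time and state.

## II. Problem Formulation and Preliminaries

We consider a rigid satellite with dynamics
$$\dot R=R\omega^\times,\qquad J\dot\omega=J\omega\times\omega+m\times y,\qquad y=R^\top b(t). \tag{1}$$
Here $R\in SO(3)$ is the attitude, $\omega$ the body angular velocity, $J$ the inertia, and $m\in\mathbb R^3$ the commanded dipole. The vector $b(t)$ is the field in inertial coordinates, and $y$ is the magnetometer reading. The goal is $(R,\omega)\to(I,0)$; any other constant target reduces to this one by a change of inertial frame. With $E=\frac12\omega^\top J\omega$ and $L=RJ\omega$, we have
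$$\dot y=y\times\omega+R^\top\dot b,\qquad \dot E=m\cdot(y\times\omega),\qquad \dot L=R(m\times y). \tag{2}$$
A solution with $m\times y\equiv0$ is called *torque-free*.

**Assumption 2.1.** $J$ is unknown and belongs to a known compact set $\mathcal J$ of symmetric positive definite matrices.

**Assumption 2.2.** $b$ is a known finite sum of sinusoids, possibly with a constant term, and no vector $v\neq0$ satisfies $v\cdot b(t)\equiv0$.

Every finite spherical harmonic model of the rotating Earth yields such a sum along a circular orbit. The frequencies need not be commensurate. We set $\bar b=\sup|b|$ and $\bar b_1=\sup|\dot b|$.

Let $\mathcal B$ be the closure of the set of time shifts of $b$. A shift multiplies each Fourier coefficient by a number of modulus one. Hence $\mathcal B$ is compact, its elements satisfy Assumption 2.2, and $b$ is a limit of shifts of any of them. By analyticity and compactness, there is $\beta>0$ such that
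$$\int_\Delta (v\cdot b(t))^2dt\ge\beta|v|^2 \tag{3}$$
for all $v\in\mathbb R^3$, all windows $\Delta$, and all fields in $\mathcal B$.

**Assumption 2.3.** At least one of the following holds.

1. Every $J\in\mathcal J$ has three distinct eigenvalues.
2. If $R(t)=e^{tS_1}R_0e^{tS_2}$, with $S_1,S_2$ skew-symmetric and $R_0\in SO(3)$, satisfies $R(t)b(t)\equiv b(t)$, then $R(t)\equiv I$.

Section V shows that the dipole field satisfies condition 2, so that $\mathcal J$ is then unrestricted.

**Remark 2.4.** Assumption 2.3 cannot simply be dropped. Let $J=\operatorname{diag}(3,3,1)$, $b_0=(\sqrt3/2,0,1/2)$, and $b(t)=e^{te_3^\times}b_0$. The motion $R(t)=e^{te_3^\times}(2b_0b_0^\top-I)e^{-te_3^\times}$ has $L\equiv3e_3$, so it is torque-free, and it gives $y\equiv b$. A magnetometer-only controller that leaves a satellite at rest at the target never disturbs this motion. □

We measure the pointing error by the standard cost [16]
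$$U(R)=\operatorname{tr}\big(K(I-R)\big),\qquad K=\operatorname{diag}(1,2,3).$$
For $M\in\mathbb R^{3\times3}$ let $\sigma(M)=\operatorname{vex}(KM-M^\top K)$, and let $\bar\sigma=\max_{SO(3)}|\sigma|$. Along (1), $\dot U=\sigma(R)\cdot\omega$. Moreover,
$$\tfrac12|R-I|^2\le U(R)\le\tfrac32|R-I|^2,\qquad U(e^{\theta^\times})\le5(1-\cos|\theta|). \tag{4}$$
The critical points of $U$ are the four diagonal rotations $D$, with values $0,6,8,10$. The Hessians $\operatorname{tr}(KD)I-KD$ are nonsingular, and they have a negative eigenvalue when $D\ne I$.

## III. Gyro-Free and Magnetometer-Only Feedback

If $\omega$ were an input, the gradient law $\omega=-\varepsilon\sigma(R)$ would decrease $U$. In view of (2), a natural way to enforce it is $m=-k\,y\times(\omega+\varepsilon\sigma(R))$. This requires $y\times\omega$, which is not measured. However, $y\times\omega=\dot y-R^\top\dot b$, so a filtered version of it can be computed from the attitude. Adapting the passive filter of [12] in this way gives Algorithm 1.

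> **Algorithm 1: Gyro-Free Magnetic Feedback** (measures $R$; state $p\in\mathbb R^3$)
> $$m=-k(y-p),\qquad \dot p=a(y-p)+R^\top\dot b-\varepsilon\,y\times\sigma(R). \tag{5}$$

The gains $a,k$ set the damping, and $\varepsilon$ makes the descent of $U$ the slowest motion. Let $\bar p=\bar b+(\bar b_1+\bar b\bar\sigma)/a$.

**Theorem 3.1.** *Let Assumptions 2.1–2.3 hold and fix $a,k>0$. There exists $\bar\varepsilon\in(0,1]$ such that, for all $\varepsilon\in(0,\bar\varepsilon)$ and $J\in\mathcal J$, system (1), (5) has the following properties.*

1. *The equilibrium $(R,\omega,y-p)=(I,0,0)$ is locally exponentially stable.*
2. *Along every solution, $\omega\to0$, $y-p\to0$, and $R$ converges to a critical point of $U$.*
3. *This critical point is $I$ for all initial states $(R,\omega,p)$ outside a set of measure zero.*
4. *If $|p(0)|\le\bar p$, then $|m(t)|\le k(\bar p+\bar b)$ for all $t\ge0$.*

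Since $k$ is arbitrary, any dipole bound can be met. The exceptional set is the usual price of continuous feedback on $SO(3)$ [17].

With a magnetometer alone, neither $R^\top\dot b$ nor $\sigma(R)$ is available. If the body turns slowly, the relation $y=R^\top b$ is a linear regression for the nearly constant matrix $R^\top$, and its residual supplies damping. We therefore precede this pointing law by an acquisition phase that makes the body slow. A B-dot law with a dead zone bounds the rate, random inputs remove the remaining spin with positive probability, and Wahba's least-squares problem [18] certifies success. This gives Algorithm 2, in which $\bar m$ is the dipole bound.

> **Algorithm 2: Magnetometer-Only Feedback** (measures $y$; starts from Listen)
>
> **Listen.** Apply $m=0$ on a window $\Delta$. Let $X_*$ minimize $\int_\Delta|y-Xb|^2dt$ over $X\in SO(3)$. If the minimum is at most $\delta$, go to Point. Otherwise go to Detumble.
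>
> **Detumble.** Set $p=y$. With $\xi=y-p$ and $d_0=\bar b_1/a_0$, apply
> $$m=-k_0(|\xi|-d_0)_+\,\xi/|\xi|,\qquad\dot p=a_0\xi \tag{6}$$
> on consecutive windows. After the first window with $\int|\xi|^2dt\le\rho$, go to Kick.
>
> **Kick.** Apply $N$ independent dipoles, uniformly distributed in the ball of radius $\bar m$, each for a time $h$. Go to Listen.
>
> **Point.** Write $X_*^\top=e^{\theta^\times}$ with $|\theta|\le\pi$. Set $Q=e^{\theta^\times/2}$ and $\hat X=X_*$. From now on apply
> $$m=-k(y-\hat Xb),\qquad \dot{\hat X}=\gamma(y-\hat Xb)b^\top+\varepsilon\,\sigma(Q^\top\hat X^\top)^\times\hat X, \tag{7}$$
> with $\hat X\in\mathbb R^{3\times3}$. After a time $T_1$, reset $Q=I$.

The intermediate target $Q$ splits the maneuver into two rotations of at most $\pi/2$, which avoids the undesired critical points.

**Theorem 3.2.** *Let Assumptions 2.1–2.3 hold and fix $\bar m,\gamma>0$. The other parameters of Algorithm 2, and a number $q\in(0,1)$, can be chosen so that the following hold for every $J\in\mathcal J$ and every $(R(0),\omega(0))$.*

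1. *$|m(t)|\le\bar m$ for all $t\ge0$.*
2. *The time $\tau$ at which Point starts satisfies $\mathbb P\big(\tau>C(1+|\omega(0)|^2+j)\big)\le(1-q)^j$ for all $j\in\mathbb N$.*
3. *$|R(t)-I|+|\omega(t)|\le Ce^{-c(t-\tau)}$ for all $t\ge\tau$.*
4. *If $\eta=|R(0)-I|+|\omega(0)|$ is small enough, then no Kick occurs and $|R(t)-I|+|\omega(t)|\le C\eta$ for all $t\geq 0$.*

*Moreover, the random search can be replaced by a deterministic causal rule, using only $y$, for which $\tau<\infty$ and statements 1, 3 and 4 hold for every $J\in\mathcal J$ and every initial state.*

**Remark 3.3.** The theorems concern the ideal model (1), without noise or disturbance torques. Several constants, including $q$, come from compactness arguments and are not estimated. The deterministic rule requires exact matching of data and is meant as an existence result. □

Both proofs rest on the same two facts. A tumbling body cannot hide from the damper or from the magnetometer. Once it is slow, the closed loop is a singular perturbation of the gradient flow of $U$.

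## IV. Closed-Loop System Analysis

Assumptions 2.1–2.3 are in force throughout this section. We proceed in three steps.

(i) We write (5) and (7) as a slow gradient flow coupled with a fast subsystem (Section IV-A).

(ii) We state lemmas on tumbling motions and on the slow-fast system (Section IV-B).

(iii) We combine them to prove the theorems (Sections IV-C and IV-D).

### A. System Reformulation

Let $Q=I$ for Algorithm 1. Abbreviate $\sigma=\sigma(Q^\top R)$ and set $s=\omega+\varepsilon\sigma$. Then
$$J\dot s=m\times y+g_0,\qquad g_0=J\omega\times\omega+\varepsilon J\sigma(Q^\top R\omega^\times).$$
Since $\omega=s-\varepsilon\sigma$, for $\varepsilon\le1$ we have $|g_0|\le C(|s|^2+\varepsilon|s|+\varepsilon^2|\sigma|)$.

For Algorithm 1, let $\xi=y-p$. By (2),
$$J\dot s=-k\,\xi\times y+g_0,\qquad\dot\xi=-a\xi+y\times s. \tag{8}$$

For Point, let $X=R^\top$, $\tilde X=X-\hat X$ and $\hat\sigma=\sigma(Q^\top\hat X^\top)$. Since $\dot X=-\omega^\times X$,
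$$J\dot s=-k(\tilde Xb)\times y+g_0,\qquad \dot{\tilde X}=-\gamma\tilde Xbb^\top-s^\times X+\varepsilon(\sigma^\times X-\hat\sigma^\times\hat X). \tag{9}$$
The last term is bounded by $C\varepsilon|\tilde X|$ when $|\tilde X|\le1$.

Let $z=(s,\xi)$ or $z=(s,\tilde X)$, and rename $Q^\top R$ as $R$. Both systems take the form
$$\dot R=R(s-\varepsilon\sigma(R))^\times,\qquad\dot z=A(t,R)z+g(t,R,z,\varepsilon), \tag{10}$$
where, for $|z|\le1$ and $\varepsilon\le1$,
$$|g|\le C\big(|z|^2+\varepsilon|z|+\varepsilon^2|\sigma(R)|\big). \tag{11}$$
On this set, $A$ and $g$ are smooth, and their derivatives in $(R,z)$ up to order two are bounded. All bounds are uniform in $t$, $J$, $Q$ and $\varepsilon$. The *frozen system* is $\dot z=A(t,R)z$ with $R$ constant. It is obtained from (8) or (9) by deleting $g_0$ and the last term of (9).

### B. Preparatory Results

The six lemmas below are proved in Appendices A–F.

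**Lemma 4.1.** *Consider a torque-free motion with $J\in\mathcal J$ and $\omega\not\equiv0$, and a field $b\in\mathcal B$. Neither of the following identities can hold on an open interval: (a) $y\times\omega=0$; (b) $y=Xb$ for a constant $X\in SO(3)$.*

Identity (a) would make the motion invisible to the damper, and (b) would make it look like rest. The next lemma excludes that either happens approximately at very high rates.

**Lemma 4.2.** *There exists $\rho>0$ with the following property. For every $M>0$ there is $\bar\omega_M$ such that, if $|m|\le M$ on a window $\Delta$ and $\int_\Delta|y-p|^2dt\le\rho$ for some $M$-Lipschitz function $p$, then $|\omega|\le\bar\omega_M$ on $\Delta$.*

This $\rho$ is the one used in Algorithm 2. For Algorithm 1, define $V=E+\frac k2|\xi|^2$. By (2) and (8),
$$\dot V=-ka|\xi|^2+k\varepsilon\,\xi\cdot(y\times\sigma)\le-\tfrac{ka}2|\xi|^2+C\varepsilon^2. \tag{12}$$

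**Lemma 4.3.** *Fix $a,k>0$. For every $v>0$ there are $\varepsilon_v,c_v>0$ such that, for $\varepsilon\in[0,\varepsilon_v]$, every solution of (1), (5) with $|p(t_0)|\le2\bar p$ and $V(t_0)\ge v$ satisfies $V(t_0+T)\le V(t_0)-c_v$.*

The decrease is thus uniform over all energies above $v$. We now turn to slow motions.

**Lemma 4.4.** *The frozen system of (8) is exponentially stable for all $a,k>0$. For each $\gamma>0$, the frozen system of (9) is exponentially stable for all sufficiently small $k>0$. The stability is uniform in the initial time, in $R$ and in $J$.*

**Lemma 4.5.** *Let the frozen system of (10) be uniformly exponentially stable. There exist $r,\bar\varepsilon>0$ such that the following hold for $\varepsilon\in(0,\bar\varepsilon)$.*

*(a) If $|z(t_0)|\le r$, then $|z(t)|\le1$ for $t\ge t_0$, $z\to0$, and $R$ converges to a critical point of $U$.*

*(b) If $|z(t_0)|\le\varepsilon^{4/5}$ and $U(R(t_0))\le11/2$, then $|z(t)|\le1$ and*
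$$|z(t)|+|R(t)-I|\le C_\varepsilon e^{-c_\varepsilon(t-t_0)}\big(|z(t_0)|+|R(t_0)-I|\big)$$
*for $t\ge t_0$, where $C_\varepsilon,c_\varepsilon>0$ do not depend on $t_0$, $J$ or $Q$.*

*(c) The initial states whose solutions converge to $(D,0)$, with $D\ne I$ a critical point, form a set of measure zero.*

The proof adds the cost to a quadratic function of the fast variables. This is the composite Lyapunov function used for nonconvex feedback optimization in [19], [20]. The last lemma shows that Listen is a valid test.

**Lemma 4.6.** *(a) For every $\varepsilon>0$ there is $\delta>0$ such that, whenever the minimum in Listen is at most $\delta$, one has $|\omega|+|R^\top-X_*|\le\varepsilon$ on the window.*

*(b) If $|\omega|\le\eta$ at the start of Listen, then the minimum is at most $C\eta^2$, and $|\omega|+|R^\top-X_*|\le C\eta$ on the window.*

### C. Proof of Theorem 3.1

For $\varepsilon\le1$, equation (5) reads $\dot p=-ap+f$ with $|f|\le a\bar p$. Hence the ball $|p|\le\bar p$ is invariant, which gives statement 4. The ball $|p|\le2\bar p$ is also invariant and is reached in finite time. By (12), solutions exist for all future times.

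By Lemma 4.4, Lemma 4.5 applies and provides $r$ and $\bar\varepsilon$. Choose $v>0$ and reduce $\bar\varepsilon$ so that $V\le v$ implies $|z|\le r$ and so that $\bar\varepsilon\le\varepsilon_v$. By Lemma 4.3, every solution satisfies $V\le v$ at some time. Statements 2, 1 and 3 now follow from parts (a), (b) and (c) of Lemma 4.5, respectively. For statement 3, note that $(R,\omega,p)\mapsto(R,z)$ is a diffeomorphism at each time. ∎

### D. Proof of Theorem 3.2

*Point.* Choose $k\le\bar m/\bar b$ as in Lemma 4.4. Then choose $\varepsilon<\min\{\bar\varepsilon,1/8\}$ with $(1+\bar\sigma)\varepsilon\le\varepsilon^{4/5}$, and $\delta$ as in Lemma 4.6(a).

When Point starts, $|\omega|+|\tilde X|\le\varepsilon$, so $|z|\le\varepsilon^{4/5}$. Both $Q$ and $Q^\top X_*^\top$ are rotations by at most $\pi/2$. By (4) and $|K|<4$,
$$U(Q^\top R)\le5+4\varepsilon\le11/2 .$$
Lemma 4.5(b) then gives a time $T_1$, independent of the data, at which $|\omega|+|\tilde X|\le\varepsilon$ and $|R-Q|\le\varepsilon$. At that time $U(R)\le U(Q)+4\varepsilon\le11/2$, so Lemma 4.5(b) applies again with target $I$. This proves statement 3. Throughout Point, $|m|\le k\bar b|\tilde X|\le\bar m$.

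If $\eta$ is small, Lemma 4.6(b) shows that the first test is passed and that $\omega$, $R-I$, $\tilde X$ and $Q-I$ are $O(\eta)$ when Point starts. Two applications of Lemma 4.5(b) give statement 4.

*Detumble.* Choose $k_0=\bar m/(2\bar b)$, and take $a_0$ so large that $2d_0^2T\le\rho/2$. Under (6) we have $|p|\le\bar b$, hence $|\xi|\le2\bar b$ and $|m|\le\bar m$. This completes statement 1.

Let $V_0=E+\frac{k_0}2(|\xi|-d_0)_+^2$. Since $\dot\xi=y\times\omega+R^\top\dot b-a_0\xi$,
$$\dot V_0=-m\cdot(R^\top\dot b-a_0\xi)\le-k_0a_0(|\xi|-d_0)_+^2 .$$
We have $|\xi|^2\le2d_0^2+2(|\xi|-d_0)_+^2$. Therefore $V_0$ decreases by at least $k_0a_0\rho/4$ on every window that fails the stopping condition. Detumble thus lasts at most $C(1+E)$, where $E$ is the energy at its start. The function $p$ is $2a_0\bar b$-Lipschitz, so by Lemma 4.2 Detumble ends with $|\omega|\le\bar\omega$, for a constant $\bar\omega$.

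*Kick.* By Lemma 4.6(b), there is $\omega_1>0$ such that the test is passed whenever Listen starts with $|\omega|\le\omega_1$.

Consider any state with $|\omega|\le\bar\omega$, at any time. Let $m^*$ be the input that Algorithm 1 would generate from it with $\varepsilon=0$, initial value $p=y$, and a gain so small that $|m^*|\le\bar m/2$. By (12) and Lemma 4.3, this input achieves $|\omega|\le\omega_1/2$ at a time $T_2$ after its start, where $T_2$ is independent of the data. By (8), $m^*$ has a uniform Lipschitz constant $\ell$.

All motions of duration $T_2$ that start with $|\omega|\le\bar\omega$ and have $|m|\le\bar m$ remain in a fixed compact set. Gronwall's inequality therefore gives $\alpha\in(0,\bar m]$ such that every input with $|m|\le\bar m$ and $|m-m^*|\le\alpha$ ends with $|\omega|\le\omega_1$.

Choose $N$ and $h=T_2/N$ with $\ell h\le\alpha/2$. Each random dipole lies within $\alpha/2$ of the value of $m^*$ at the start of its interval with probability $(\alpha/2\bar m)^3$. Hence, conditionally on the past, each Kick leads to Point with probability at least $q=(\alpha/2\bar m)^{3N}$.

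Every Detumble after the first one starts with bounded energy and so has bounded duration. Statement 2 follows.

*Deterministic rule.* We combine model falsification [21] with a descending chain argument of the kind used in observability theory [22]. Let the first Detumble end at time $t_1$. The unknown triple $\chi=(J,R(t_1),\omega(t_1))$ lies in the compact set $\mathcal J\times SO(3)\times\{|\omega|\le\bar\omega\}$. Repeat the following steps until the test is passed.

1. Select, by any fixed rule, a triple in this set that reproduces all readings since $t_1$ under the inputs applied since $t_1$. The true triple always qualifies.
2. Starting from the present state of the selected model, simulate Algorithm 1 with $\varepsilon=0$ as above, until the model has $|\omega|\le\omega_1$. This takes finite time by Lemma 4.3.
3. Apply the simulated dipole to the satellite, and run Listen.

The selected model would pass the test. If the satellite fails it, that model is no longer consistent with the readings. An infinite run would therefore produce a strictly decreasing infinite sequence of sets of consistent triples.

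Fix such a run, so that $m$ is a fixed function of time. Write $J$ and $R(t_1)$ as exponentials of a symmetric and a skew-symmetric matrix. All candidate triples are then parametrized by points of a compact cube in $\mathbb R^{12}$. For each $t$, the difference between the predicted and the measured $y(t)$ is real-analytic on $\mathbb R^{12}$.

By Frisch's theorem [23], the ring of germs of real-analytic functions along a compact cube is Noetherian. The ideals generated by the components of these differences up to the successive tests therefore stabilize. So do their zero sets, and hence so do the sets of consistent triples. This contradiction shows that $\tau<\infty$. The analysis of Point is unchanged. ∎

## V. The Geomagnetic Dipole

We now check the assumptions for the field model of [6]. Take a circular orbit with rate $n$ and normal $e_3$, and let $\hat r(t)=(\cos nt,\sin nt,0)$. Up to a constant factor,
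$$b=3(w\cdot\hat r)\hat r-w .$$
The unit dipole axis $w(t)$ has frequencies in $\{0,\pm\nu\}$, where $\nu$ is the rotation rate of the Earth. For a real vector $u$, write $u_\perp=u_1+iu_2$. Then
$$b_\perp=\tfrac12w_\perp+\tfrac32\overline{w_\perp}\,e^{2int},\qquad b_3=-w_3. \tag{13}$$

**Proposition 5.1.** *If $n>3\nu$, $w_\perp\not\equiv0$ and $w_3\not\equiv0$, then Assumption 2.2 and condition 2 of Assumption 2.3 hold.*

Low orbits have $n\approx15\nu$. If the dipole is tilted from the polar axis by an angle in $(0,\pi/2)$, the conditions on $w$ hold for every inclination. Theorems 3.1 and 3.2 then apply to every set $\mathcal J=\{J: J_{\min}I\preceq J\preceq J_{\max}I\}$ with $J_{\min}>0$.

*Proof.* Suppose $v\cdot b\equiv0$. The frequencies near $2n$ in (13) give $v_\perp=0$, and then $v_3=0$. This proves Assumption 2.2.

Now let $R(t)=e^{tS_1}R_0e^{tS_2}$ fix $b(t)$. If its angular velocity is constant, Step 1 of Appendix A gives $R\equiv I$. Otherwise $S_1$ and $S_2$ are nonzero, and their unit axes $d$ and $e$ satisfy $R_0e\ne\pm d$. Since $Rb=b$,
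$$(R^\top d-d)\cdot b\equiv0,\qquad(Re-e)\cdot b\equiv0. \tag{14}$$

The curve $R^\top d-d$ is a uniformly traversed circle with axis $e$. Its coefficient $u\ne0$ at the positive frequency satisfies $u\cdot u=u\cdot e=0$. By (13), the coefficient of $b$ at its highest frequency is a nonzero multiple of $e_1-ie_2$. The highest frequency in (14) thus gives $u\cdot(e_1-ie_2)=0$. Together with $u\cdot u=0$, this makes $u$ a multiple of $e_1-ie_2$, so $e=\pm e_3$. In the same way, the second identity gives $d=\pm e_3$.

The first identity in (14) now reads
$$c_0b_3+\operatorname{Re}(f_1+f_2)\equiv0,\qquad f_1=\tfrac12\zeta w_\perp e^{-i\lambda t},\quad f_2=\tfrac32\zeta\overline{w_\perp}e^{i(2n-\lambda)t},$$
for some real $c_0,\lambda$ and complex $\zeta\ne0$. There are three cases.

- If $|\lambda|\le2\nu$, the frequencies of $f_2$ exceed $3\nu$, while those of $f_1$ and $b_3$ lie in $[-3\nu,3\nu]$. Hence $f_2\equiv0$.
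- If $|2n-\lambda|\le2\nu$, the same argument gives $f_1\equiv0$.
- Otherwise, the frequencies of each $f_j$ have one sign and lie outside $[-\nu,\nu]$. Then $\operatorname{Re}f_1=-\operatorname{Re}f_2$, and the mean square of $\operatorname{Re}f_j$ is half that of $|f_j|$. Since $|f_2|=3|f_1|$, we get $f_1\equiv0$.

Each case contradicts $w_\perp\not\equiv0$. ∎

## VI. Conclusion

We showed that magnetic inertial pointing from arbitrary tumbling requires neither rate gyros nor exact knowledge of the inertia, under any dipole bound. With attitude measurements, a smooth law is almost globally stabilizing. With a magnetometer alone, a switching law converges from every initial state. Quantitative bounds on the acquisition time and the effect of disturbance torques remain to be studied.

## Appendix A. Proof of Lemma 4.1

Torque-free motions and the fields in $\mathcal B$ are analytic, so either identity extends to all $t\in\mathbb R$. Let $\Omega=R\omega$. The quantities $L\ne0$ and $L\cdot\Omega=2E>0$ are constant. Identity (a) means $\Omega\times b=0$, and (b) means $RXb=b$.

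*Step 1: constant $\omega$.* Here $\Omega\ne0$ is constant, so (a) contradicts Assumption 2.2. Under (b), the rotation $G(t)=R(t)X=e^{t\Omega^\times}G(0)$ fixes $b(t)$. Hence $(G(0)^\top\Omega-\Omega)\cdot b\equiv0$, which gives $G(0)^\top\Omega=\Omega$. Thus $G(t)$ fixes both $\Omega$ and $b(t)$. These vectors are independent on an open set of times, where $G=I$. This contradicts $\Omega\ne0$.

*Step 2: three distinct eigenvalues.* We use the classical solution of Euler's equations [24, §37]. A nonconstant $\omega$ either converges to a nonzero constant as $t\to\infty$, or extends to a doubly periodic meromorphic function of $t$.

In the first case, take $t_j\to\infty$ such that $R(t_j)$ and $b(\cdot+t_j)$ converge. The limit of the shifted motions has constant nonzero angular velocity and satisfies (a) or (b) for a field in $\mathcal B$. This contradicts Step 1.

In the second case, note that $u\cdot b(t)$ is an entire function of exponential type for every $u\in\mathbb C^3$. If it is not identically zero, Jensen's formula shows that it has $O(x)$ zeros in the disk $|t|\le x$. If it vanishes on a translate of a two-dimensional lattice, it must therefore vanish identically. Assumption 2.2, applied to $\operatorname{Re}u$ and $\operatorname{Im}u$, then gives $u=0$.

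Under (a), $L\times(\Omega\times b)=0$ gives $(L\cdot b)\Omega=2Eb$, and so
$$(L\cdot b)^2\,(\omega\cdot\omega)=4E^2\,(b\cdot b).$$
The function $\omega\cdot\omega$ is nonconstant. Indeed, together with $E$ and $|L|$ it determines the squared principal components of $\omega$, through a Vandermonde system. It therefore has poles on a translate of the period lattice, and $L\cdot b$ vanishes there. Hence $L=0$, a contradiction.

Under (b), $J\omega\cdot y=L\cdot b$ gives $(X^\top J\omega-L)\cdot b\equiv0$. Let $u\ne0$ be the leading Laurent coefficient of $X^\top J\omega$ at a pole. It is the same at all lattice translates of that pole, so $u\cdot b$ vanishes at all of them. Hence $u=0$, a contradiction.

*Step 3: a repeated eigenvalue.* Condition 2 of Assumption 2.3 now holds for the original field. It also holds for every field in $\mathcal B$. To see this, let $G(t)=e^{tS_1}G(0)e^{tS_2}$ fix such a field, and shift time along a sequence for which this field tends to the original one. A subsequence of the shifts of $G$ converges to a motion of the same form, which must be $I$. Since $|\dot G|$ is constant in time, $\dot G=0$, and then $G=I$ by Assumption 2.2.

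Write $J=J_1I+(J_3-J_1)ee^\top$ with $|e|=1$. The torque-free motion is the regular precession
$$R(t)=e^{tS_1}R(0)e^{tS_2},\qquad S_1=L^\times/J_1,\qquad S_2=(J_3^{-1}-J_1^{-1})(e\cdot J\omega)\,e^\times,$$
and $\Omega(t)=e^{tS_1}\Omega(0)$.

Under (b), $R(t)X$ has the form considered in Assumption 2.3 and fixes $b$. Thus $RX\equiv I$ and $\omega\equiv0$, a contradiction. Under (a), let $R_1\ne I$ be a rotation about $\Omega(0)$. Then $e^{tS_1}R_1e^{-tS_1}$ fixes $\Omega(t)$, hence $b(t)$, and differs from $I$. This is again a contradiction. ∎

## Appendix B. Proof of Lemma 4.2

By (3) and the bound on $\dot b$, there are $h_0,\beta_0>0$ with the following property. For every unit vector $d$, every window contains an interval of length $h_0$ on which $|d\times b|\ge\beta_0$.

Let $\mathcal F$ be the compact family of pairs consisting of a torque-free motion on $[0,1]$, with $J\in\mathcal J$ and $|L|=1$, and a constant vector $u$ with $|u|\le\bar b$ and $|L\times u|\ge\beta_0$.

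For each pair, $R^\top u$ is nonconstant. Otherwise $\Omega$ is parallel to $u$, and $L\cdot\Omega=2E$ forces $\Omega$ to be constant. Then $\omega$ is constant and $J\omega\times\omega=0$. This makes $L$ parallel to $u$, which is excluded. By compactness,
$$\rho_1=\min_{\mathcal F}\ \min_{x\in\mathbb R^3}\int_0^1|R^\top u-x|^2dt>0 .$$
Set $\rho=h_0\rho_1/2$.

Suppose that the claim fails for some $M$, along a sequence indexed by $j$. Since $|\dot L|\le M\bar b$, the norms $\ell_j$ of $L_j$ at the start of the windows tend to infinity. If $d_j$ is the direction of $L_j$ at that time, then $L_j/\ell_j-d_j\to0$ uniformly on the window.

The interval of length $h_0$ associated with $d_j$ contains $\lfloor h_0\ell_j\rfloor$ intervals of length $1/\ell_j$ with disjoint interiors. On one of them,
$$\ell_j\int|y_j-p_j|^2dt\le\frac{\ell_j\rho}{\lfloor h_0\ell_j\rfloor}\longrightarrow\frac{\rho_1}2 .$$
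Rescale this interval to $[0,1]$. The attitude then solves $\dot R_j=R_j(J_j^{-1}R_j^\top L_j/\ell_j)^\times$, while the field and $p_j$ have oscillation $O(1/\ell_j)$. Along a subsequence, the motion and the field converge uniformly to a pair in $\mathcal F$, and $p_j$ converges to a constant. This contradicts the definition of $\rho_1$. ∎

## Appendix C. Proof of Lemma 4.3

By (12), it suffices to bound $\int_{t_0}^{t_0+T}|\xi|^2dt$ from below by a positive constant, uniformly for small $\varepsilon$. Suppose instead that there are solutions with $\varepsilon_j\to0$, $V_j(t_j)\ge v$, and $\int_{t_j}^{t_j+T}|\xi_j|^2dt\to0$.

The bound $|p|\le2\bar p$ persists in time and bounds $m$ and $\dot p$. By Lemma 4.2, the $\omega_j$ are uniformly bounded on their windows. After shifting time, a subsequence converges uniformly to a solution with $\varepsilon=0$, $J\in\mathcal J$, a field in $\mathcal B$, and $\xi\equiv0$. This solution is torque-free and has $E\ge v$. By (8), it satisfies $y\times\omega\equiv0$, which contradicts Lemma 4.1(a). ∎

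## Appendix D. Proof of Lemma 4.4

Along the frozen system of (8), the function $\frac12s^\top Js+\frac k2|\xi|^2$ has derivative $-ka|\xi|^2$. If $\xi\equiv0$ on a window, then $s$ is constant and $y\times s\equiv0$, so $s=0$ by (3). The function therefore decreases strictly on every window along every nonzero solution. By linearity and the compactness of $\mathcal B$, $\mathcal J$ and $SO(3)$, it contracts by a uniform factor.

For (9), with $X$ constant, let $Y=\tilde XX^\top$. The frozen system becomes
$$J\dot s=-k(Yy)\times y,\qquad\dot Y=-\gamma Yyy^\top-s^\times .$$
The same compactness argument shows that $\dot Y=-\gamma Yyy^\top$ is uniformly exponentially stable. By the converse theorem [25, Th. 4.12], there is a quadratic form $V_Y(t,Y)$, uniformly equivalent to $|Y|^2$, such that
$$\dot V_Y\le-|Y|^2+\Gamma|s|^2,$$
with $\Gamma$ independent of $k$.

Define the linear map $\kappa(M)=\sum_{i=1}^3(Me_i)\times e_i$. It satisfies $\kappa(uv^\top)=u\times v$ and $\kappa(s^\times)=-2s$. Let $\mu=k/\gamma$ and $\pi_s=Js-\mu\kappa(Y)$. The terms containing the field cancel in the derivative of $\pi_s$, leaving
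$$\dot\pi_s=-2\mu s .$$
Hence $V_\pi=\pi_s^\top J^{-1}\pi_s/(2\mu)$ satisfies
$$\dot V_\pi=-2|s|^2+2\mu\,s\cdot J^{-1}\kappa(Y)\le-|s|^2+C\mu^2|Y|^2 .$$
For small $\mu$, the function $V_Y+(\Gamma+1)V_\pi$ is uniformly positive definite in $(s,Y)$, and its derivative is at most $-|s|^2-\frac12|Y|^2$. ∎

## Appendix E. Proof of Lemma 4.5

Let $\Phi_R$ be the transition matrix of the frozen system, and set
$$P(t,R)=\int_t^\infty\Phi_R(t',t)^\top\Phi_R(t',t)\,dt' .$$
Then $c_1I\preceq P\preceq c_2I$ and $\partial_tP+A^\top P+PA=-I$ [25, Th. 4.12]. By variation of constants, the derivative of $\Phi_R(t',t)$ in $R$ is at most $C(t'-t)e^{-c(t'-t)}$. The derivative of $P$ in $R$ is therefore bounded. Define
$$W=z^\top P(t,R)z+\varepsilon^{3/2}U(R).$$
By (10) and (11), for $|z|\le1$,
$$\dot W\le-|z|^2+C(|z|+\varepsilon)|z|^2+C\varepsilon^{3/2}|z||\sigma|-\varepsilon^{5/2}|\sigma|^2,$$
with $C$ independent of $\varepsilon$. Young's inequality bounds the mixed term by $\frac14|z|^2+C^2\varepsilon^3|\sigma|^2$. Thus there is $r_0\in(0,1]$ such that, for $|z|\le r_0$ and small $\varepsilon$,
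$$\dot W\le-\tfrac12|z|^2-\tfrac12\varepsilon^{5/2}|\sigma|^2. \tag{15}$$

*(a)* Choose $r$ and $\bar\varepsilon$ with $c_2r^2+10\bar\varepsilon^{3/2}<c_1r_0^2$. If $|z(t_0)|\le r$, then (15) keeps $|z|<r_0$ for all $t\ge t_0$. The functions $z$ and $\sigma$ are square integrable and have bounded derivatives, so they tend to zero. The limit set of $R$ is connected and consists of critical points, so it is a single point.

*(b)* Reduce $\bar\varepsilon$ so that $\varepsilon^{4/5}\le r$ and $c_2\varepsilon^{8/5}\le\varepsilon^{3/2}/4$. Then $W\le\frac{23}4\varepsilon^{3/2}$ for all $t\ge t_0$, so $U\le23/4$. On this sublevel set, the only critical point is the nondegenerate minimum $I$, and hence $|\sigma|^2\ge cU$. By (15), $W$ decays exponentially. The claim follows from (4).

*(c)* Use the coordinates $x=(\theta,z)$ with $R=De^{\theta^\times}$, and let $H$ be the Hessian of $U$ at $D$. By (11), $x=0$ is an equilibrium, and the linear part of $g$ there is bounded by $C(\varepsilon|z|+\varepsilon^2|H\theta|)$. The linearized attitude equation is $\dot\theta=s-\varepsilon H\theta$. Define
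$$\Xi(t,x)=z^\top P(t,D)z+\tfrac12\varepsilon^{3/2}\theta^\top H\theta .$$
The computation that gave (15) shows that, along the linearization,
$$\dot\Xi\le-\tfrac12|z|^2-\tfrac12\varepsilon^{5/2}|H\theta|^2\le-c_\varepsilon|x|^2 .$$
The second derivatives of the vector field are bounded uniformly in time. Hence there is a closed ball $B$ around $0$ such that the difference $\tilde x$ of any two solutions in $B$ satisfies $\frac d{dt}\Xi(t,\tilde x)\le-\frac{c_\varepsilon}2|\tilde x|^2$.

For an integer $j$, let $Z_j$ be the closed set of states at time $j$ whose solutions remain in $B$ for all $t\ge j$. If two of its points had $\Xi(j,\tilde x)<0$, then $|\tilde x|$ would stay bounded away from zero and $\Xi$ would tend to $-\infty$. This is impossible in $B$.

Let $\theta_0$ satisfy $\theta_0^\top H\theta_0<0$. Every line parallel to $(\theta_0,0)$ then meets $Z_j$ at most once. By Fubini's theorem, $Z_j$ has measure zero. A solution converging to $(D,0)$ belongs to $Z_j$ at time $j$ for some $j$. Since the flow maps are diffeomorphisms onto their images, the corresponding initial states lie in a countable union of null sets. ∎

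## Appendix F. Proof of Lemma 4.6

*(a)* Suppose that the claim fails along a sequence with $\delta_j\to0$. Lemma 4.2, with $p=X_*b$, bounds the angular velocities. After shifting time, a subsequence converges uniformly to a torque-free motion with $y=Xb$, for a field in $\mathcal B$, where $X$ is the limit of the minimizers. Lemma 4.1(b) gives $\omega\equiv0$, and (3) gives $R^\top=X$. This is a contradiction.

*(b)* Conservation of energy gives $|\omega|\le C\eta$ and $|R(t)-R(t_0)|\le C\eta$ on the window $[t_0,t_0+T]$. The matrix $R(t_0)^\top$ therefore has residual at most $C\eta^2$, and so does $X_*$. It follows that $\int_\Delta|(X_*-R(t_0)^\top)b|^2dt\le C\eta^2$. Applying (3) to each row gives $|X_*-R(t_0)^\top|\le C\eta$. ∎
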